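\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\Po{\mathcal{P}}
\def\Rs{\mathcal{R}}
\def\ep{\varepsilon}
\def\Aess{A_{ess}}
\numberwithin{equation}{section}

\title{Indefinite Sturm-Liouville operators with arbitrary potentials:
a Muckenhoupt criterion of similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
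\maketitle

Subj-class: Spectral Theory

MSC-class: 47E05, 34B24 (Primary) 47B50, 42B20 (Secondary)

\begin{abstract}
The operator $A=(\sgn x)(-d^2/dx^2+q(x))$ is considered for an arbitrary real
continuous potential in the limit point case. It is proved that $A$ is similar to a
selfadjoint operator if and only if two weights built from the Weyl functions satisfy
the Muckenhoupt condition. When the discrete spectrum is finite, a local criterion is
obtained for the part $\Aess$. It contains the theorem of Karabash and Malamud on
finite-zone potentials. One example shows that linear growth of the resolvent does
not imply similarity. Another disproves two conjectures of Karabash and Malamud; a
corrected form of these conjectures follows from the criterion.
\end{abstract}

\section{Introduction}

This paper deals with the operator
\begin{equation}\label{A}
A=(\sgn x)\Big(-\frac{d^2}{dx^2}+q(x)\Big)=JL,\qquad \dom A=\dom L,
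\end{equation}
in $L^2(\R)$. Here $q$ is real and continuous, $L=-d^2/dx^2+q$ is in the limit point
case at $\pm\infty$, and $J$ is multiplication by $\sgn x$. We ask when $A$ is similar
to a selfadjoint operator, that is, when $A=VA_1V^{-1}$ with $A_1=A_1^*$ and
$V^{\pm1}$ bounded. The answer will be given in terms of the Weyl functions $M_\pm$
of $A$ on the two half-lines. Put
\[
u=\im M_++\im M_-,\qquad F=M_+-M_-,\qquad w=\frac{u}{|F|^2}.
\]

Similarity was proved by \'Curgus and Langer \cite{CL} for $L\ge\delta>0$, and by
\'Curgus and Najman \cite{CN} for $q=0$. Karabash and Malamud \cite{KM} reduced the
general problem to weighted estimates of Cauchy integrals and derived necessary
conditions of Muckenhoupt type from them. Their main theorem concerns finite-zone
potentials. For such $q$, the part $\Aess$ of $A$ corresponding to the essential
spectrum is similar to a selfadjoint operator exactly when
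\begin{equation}\label{KMcond}
u(t+i0)/F(t+i0)\in L^\infty(\R).
\end{equation}
For general $q$ with $\sigma_{disc}(A)=\emptyset$, they conjectured that certain
two-weight estimates of the Hilbert transform on $\R$ are sufficient
\cite[Conjectures 5.1, 5.2]{KM}.

Karabash and Kostenko \cite{KK} pointed out that conditions on boundary values
overlook the singular part of $A$. They found the necessary condition
\begin{equation}\label{LRG}
\sup_{\C_+}\,u/|F|<\infty ,
\end{equation}
which is equivalent to linear growth of the resolvent, $\|(A-z)^{-1}\|\le C/|\im z|$
(Kostenko and Malamud, see \cite{K2}). A sufficient condition, the boundedness of
$(M_++M_--c)/F$ for some real $c$, is given in \cite{KKM}. For $L\ge0$ much more is
known. Kostenko \cite{K1} showed that \eqref{LRG} is sufficient when the coefficients
are even, and \'Curgus, Derkach and Trunk \cite{CDT} replaced evenness by a sign
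condition on the Weyl functions. For general $q$, as far as we know, the only criteria
so far have been estimates to be tested on every vector of a Hilbert space.

The first part of the paper removes all restrictions on the potential. Its main result
(Theorem \ref{main}) is the following.

\smallskip
{\it The operator $A$ is similar to a selfadjoint operator if and only if
\begin{equation}\label{Muck}
\sup_{\ep>0}\ \sup_I\ \Big(\frac1{|I|}\int_I u(t+i\ep)\,dt\Big)
\Big(\frac1{|I|}\int_I w(t+i\ep)\,dt\Big)<\infty ,
\end{equation}
where $I$ runs over all bounded intervals.}
\smallskip

We also give two equivalent forms of \eqref{Muck}, one on the real line and one in
terms of a harmonic majorant of $w$. For general pairs of weights the Muckenhoupt
condition does not control the Hilbert transform, even in its Poisson form (Nazarov,
see \cite{NT}), and testing conditions must be added \cite{Lac}. Here it suffices
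because the weights are linked by $w=u/|F|^2$ and $|\im F|\le u$.

In the second part we prove a local criterion for $\Aess$ (Theorem \ref{ess}) and
deduce the finite-zone theorem from it. We then show that the known conditions cannot
replace \eqref{Muck}. Example \ref{ex1} satisfies \eqref{LRG}, and hence
\eqref{KMcond}, but $A=\Aess$ is not similar to a selfadjoint operator. Example
\ref{ex2} disproves both conjectures of \cite{KM} by an operator without eigenvalues.
Corollary \ref{conj} is a corrected form of the conjectures.

Several tools are borrowed. We start from the resolvent criterion of Naboko \cite{Nab}
and Malamud \cite{Mal}, used as in \cite{KM}. Lemma \ref{local} is a version of the
squaring proof of the M.~Riesz theorem. Stopping times and Carleson embedding are
standard in two-weight theory, see \cite{NTV}. Example \ref{ex1} rests on an invariant
$A_\infty$ weight in the sense of \cite{TVZ}, and inverse spectral theory was used to
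construct examples in \cite{KK}. For rank one perturbations of unitary operators,
Nikolski and Treil \cite{NT} showed that linear resolvent growth does not imply
similarity to a normal operator.

\medskip
{\bf Notations.}
We write $z=x+iy$, $\Rs_A(z)=(A-z)^{-1}$ and
$\Po\nu(z)=\int y|t-z|^{-2}d\nu(t)$. Intervals are bounded and open, except that dyadic
intervals are half-open. An interval $I$ has center $x_I$, its concentric dilate is
$KI$, and $z_I=x_I+i|I|$. For real $t$, the symbols $u(t)$, $F(t)$, $w(t)$ denote
nontangential limits. The letter $C$ denotes varying constants, and $a\asymp b$ means
$C^{-1}a\le b\le Ca$. Statements of \cite{KM} are numbered as in its arXiv version.

\section{Preliminaries}

\subsection{Weyl functions and the resolvent}

The facts in this subsection are taken from \cite[Sections 2--6]{KM}. For nonreal $z$,
let $\psi_\pm(\cdot,z)$ be the solution of $\pm(-\psi''+q\psi)=z\psi$ in $L^2(\R_\pm)$
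with $\psi_\pm'(\pm0,z)=-1$, extended by zero to $\R$. The Weyl functions are
$M_\pm(z)=\psi_\pm(\pm0,z)$. They satisfy
\[
M_\pm(z)=\int\frac{d\Sigma_\pm(t)}{t-z},\qquad \|\psi_\pm(\cdot,z)\|^2=\frac{\im M_\pm(z)}{y},
\]
where $\Sigma_\pm$ are infinite positive measures with
$\int(1+|t|)^{-1}d\Sigma_\pm<\infty$. Put $\mu=\Sigma_++\Sigma_-$. Then
\begin{equation}\label{pair}
u=\Po\mu,\qquad F(z)=\int\frac{\varkappa(t)\,d\mu(t)}{t-z},\qquad
-1\le\varkappa\le1,\qquad \int\frac{d\mu}{1+|t|}<\infty .
\end{equation}
In particular $|\im F|\le u$.

Let $A_0=A_0^*$ be the operator obtained from $A$ by imposing Neumann conditions at
$\pm0$. Then $\sigma_{ess}(A)=\sigma_{ess}(A_0)$. A nonreal $z$ belongs to $\rho(A)$
if and only if $F(z)\ne0$, and in that case
\begin{equation}\label{res}
\Rs_A(z)f=\Rs_{A_0}(z)f+G(z)\phi(z),\qquad \phi=\frac{\psi_++\psi_-}{F}.
\end{equation}
Here $G(z)=\int(t-z)^{-1}(g^-d\Sigma_--g^+d\Sigma_+)$, and $f\mapsto(g^+,g^-)$ is a
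unitary map onto $L^2(\Sigma_+)\oplus L^2(\Sigma_-)$. Thus
\begin{equation}\label{G}
G(z)=\int\frac{g(t)\,d\mu(t)}{t-z},\qquad \|g\|_{L^2(\mu)}\le\|f\|,
\end{equation}
and for $z\in\C_+$
\begin{equation}\label{norms}
y\|\phi(z)\|^2=w(z),\qquad y\|\Rs_A(z)-\Rs_{A_0}(z)\|=u(z)/|F(z)| .
\end{equation}

If $\sigma_{disc}(A)$ is finite, $P_e$ denotes the projection complementary to the
Riesz projection of $\sigma_{disc}(A)$, and $\Aess$ is the part of $A$ in $\ran P_e$.

\begin{theorem}[{\cite{Nab,Mal}; \cite[Section 3.3, Proposition 6.1]{KM}}]\label{NM}
The operator $A$ is similar to a selfadjoint operator if and only if
$\sigma(A)\subset\R$ and
\begin{equation}\label{NMest}
\ep\int_\R\|\Rs_A(x+i\ep)f\|^2dx\le C\|f\|^2,\qquad \ep>0,\quad f\in L^2(\R).
\end{equation}
If $\sigma_{disc}(A)$ is finite, then $\Aess$ is similar to a selfadjoint operator if
and only if \eqref{NMest} holds for $\Aess$ and $f\in\ran P_e$.
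\end{theorem}

Since $A_0$ satisfies \eqref{NMest}, formulas \eqref{res}--\eqref{norms} reduce
\eqref{NMest} to an estimate of the integral of $w|G|^2$ over horizontal lines.

\subsection{Some facts of potential theory}

For a positive measure $\nu$ and an interval $I$,
\begin{equation}\label{avg}
\nu(I)/|I|\le\tfrac54\,\Po\nu(z_I).
\end{equation}
We use the relative Fatou theorem \cite{Doob}: if $\xi$ is a real measure, $\nu\ge0$,
and both have Poisson integrals, then $\Po\xi/\Po\nu\to d\xi/d\nu$ nontangentially
$\nu$-a.e.

Let $B_t$ be planar Brownian motion. For a function $X$ and a stopping time $\sigma$
we write $X_\sigma=X(B_\sigma)$, and $\E_\sigma$ is the conditional expectation at time
$\sigma$. Up to the exit time from a compact subset of its domain, a harmonic function
of $B_t$ is a martingale, and a bounded superharmonic one is a supermartingale. When
$B_t$ exits $\C_+$, positive harmonic functions and $R$-functions of $B_t$ tend almost
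surely to their nontangential boundary values \cite{Doob}.

\section{Similarity conditions for the operator $A$}

\subsection{The criterion}

\begin{theorem}\label{main}
For every operator \eqref{A} the following statements are equivalent.
\begin{description}
\item[(i)] $A$ is similar to a selfadjoint operator.
\item[(ii)] Condition \eqref{Muck} holds.
\item[(iii)] Condition \eqref{LRG} holds, $\im(-1/F)=\Po\xi$ for a real measure $\xi$,
and
\[
\mu(I)\,\nu(I)\le C|I|^2\quad\text{for all intervals }I,\qquad
\nu:=\pi^{-1}w(t)\,dt+|\xi_s|,
\]
where $\xi_s$ is the singular part of $\xi$.
\item[(iv)] There is a harmonic function $v$ on $\C_+$ such that
\begin{equation}\label{maj}
w\le v\le C/u .
\end{equation}
\end{description}
In {\rm(iv)} it is enough that $v$ be superharmonic.
\end{theorem}

The proof is completed in Subsection \ref{proofmain}. Taking $\xi_s=0$ in (iii), we
get a criterion in terms of boundary values.

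\begin{corollary}\label{conj}
Suppose that \eqref{LRG} holds and that $\im(1/F)$ is the Poisson integral of its
boundary values. Then $A$ is similar to a selfadjoint operator if and only if
$\mu(I)\int_Iw(t)\,dt\le C|I|^2$ for all intervals $I$.
\end{corollary}

The last inequality is the usual consequence of the two-weight estimates in
\cite[Conjectures 5.1, 5.2]{KM}, obtained by testing them on indicator functions. So
these conjectures become true under the hypotheses of Corollary \ref{conj}.

\subsection{Necessary conditions}

\begin{proposition}\label{nec}
If $A$ is similar to a selfadjoint operator, then \eqref{maj} holds on $\C_+$ with a
harmonic $v$. If $\sigma_{disc}(A)$ is finite and $\Aess$ is similar to a selfadjoint
operator, the same is true outside any neighborhood of $\sigma_{disc}(A)$.
\end{proposition}

\begin{proof}
In the first case put $P=I$ and $U=\C_+$. In the second put $P=P_e$, and let $U$ be
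$\C_+$ with the neighborhood removed. On $U$ we have $\|\Rs_A(z)\|\le C/y$, so
$uw\le C$ by \eqref{norms}.

The function $\phi(z)$ has jump $1$ at the origin, and its derivative has no jump.
Hence $\phi(z)-\phi(z_0)\in\dom A$ for $z,z_0\in\rho(A)\cap\C_+$, and
\[
\phi(z)=\phi(z_0)+(z-z_0)\Rs_A(z)\phi(z_0).
\]
Write the part of $A$ in $\ran P$ as $VA_1V^{-1}$, let $E_t$ be the spectral function
of $A_1=A_1^*$, and put $h=V^{-1}P\phi(z_0)$. Then
\[
y\|P\phi(z)\|^2\asymp y\|V^{-1}P\phi(z)\|^2
=\int\frac{y\,|t-z_0|^2}{|t-z|^2}\,d(E_th,h)=:v_0(z),
\]
and $v_0$ is harmonic. Since $\phi(z_0)\notin\dom A\supset\ran(I-P)$, we have $h\neq0$.
Therefore $y/(1+|z|^2)\le Cv_0(z)$. Also $\|(I-P)\phi(z)\|\le C/(1+|z|)$ on $U$,
because $I-P$ has finite rank. By \eqref{norms}, $w\asymp v_0$ on $U$, and a multiple
of $v_0$ satisfies \eqref{maj}.
\end{proof}

\section{Estimates of Cauchy integrals}

In this section $D$ is a bounded domain, $B_t$ starts at $z\in D$, and $T$ is its exit
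time from $D$. All stopping times are at most $T$. In a neighborhood of $\overline D$,
the function $u>0$ is harmonic, $F$ and $G$ are holomorphic, $F$ has no zeros,
$|\im F|\le u$, and $w=u/|F|^2$.

\begin{proposition}\label{cauchy}
Suppose that $w\le v\le C_1/u$ near $\overline D$, where $v$ is superharmonic and
$C_1\ge1$. Then
\[
\E\,w_T|G_T|^2\le C\Big(\frac{|G(z)|^2}{u(z)}+\E\frac{(\im G_T)^2}{u_T}\Big),
\]
where $C$ depends only on $C_1$.
\end{proposition}

The idea is to cut the Brownian path into pieces on which a constant multiple of $F$
has imaginary part at least $u$. The first lemma treats one piece and does not use $v$.

\begin{lemma}\label{local}
Let $\sigma\le\tau$ be stopping times, and let $\omega$ be a bounded complex random
variable known at time $\sigma$. On any event known at time $\sigma$ on which
$\im(\omega F_t)\ge u_t$ for $\sigma\le t\le\tau$, we have
\[
\E_\sigma\,w_\tau|G_\tau-\re G_\sigma|^2\le
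4|\omega|^2\,\E_\sigma\frac{(\im G_\tau)^2}{u_\tau}.
\]
\end{lemma}

\begin{proof}
Put $h=\omega F$ and $\Gamma=G-\re G_\sigma$. At each point write $\Gamma=a+bh$ with
real $a,b$, so that $b=\im G/\im h$. Then
$\im(\Gamma^2/h)=b^2\im h-a^2\im h/|h|^2$. Consequently
\[
\frac{w|\Gamma|^2}{|\omega|^2}\le\frac{\im h}{|h|^2}\big(2a^2+2b^2|h|^2\big)
=4b^2\im h-2\im\frac{\Gamma^2}{h}
\le4\frac{(\im G)^2}{u}-2\im\frac{\Gamma^2}{h}.
\]
After time $\sigma$ the process $\Gamma^2/h$ is a martingale. At time $\sigma$ it
equals $-(\im G_\sigma)^2/h_\sigma$, whose imaginary part is nonnegative. It remains
to apply $\E_\sigma$ at time $\tau$.
\end{proof}

\begin{lemma}\label{super}
Under the assumptions of Proposition \ref{cauchy}, $\E_\sigma w_\tau\le C_2w_\sigma$
for all stopping times $\sigma\le\tau$, where $C_2=56C_1$.
\end{lemma}

\begin{proof}
Let $\rho$ be the first time $t\ge\sigma$ with $2u_t\ge|F_t|$, or $\tau$ if that comes
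earlier. On $\{\rho<\tau\}$ we have
$\E_\rho w_\tau\le v_\rho\le C_1/u_\rho\le4C_1w_\rho$. So it suffices to prove
$\E_\sigma w_\rho\le14w_\sigma$.

We may assume $2u_\sigma<|F_\sigma|$, since otherwise $\rho=\sigma$. On
$[\sigma,\rho]$ we have $|\im F|\le u\le|F|/2$. Hence
$|\re F|\ge\frac{\sqrt3}2|F|\ge u$, and $\re F$ keeps its sign. Lemma \ref{local} with
$G=F$ and $\omega=\pm i$ gives
$\E_\sigma w_\rho|F_\rho-\re F_\sigma|^2\le4u_\sigma$. Also
$\E_\sigma w_\rho|F_\rho|^2=u_\sigma$. Therefore
$\frac34|F_\sigma|^2\,\E_\sigma w_\rho\le10u_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cauchy}]
Let $V_\sigma=\operatorname{ess\,sup}_{\tau\ge\sigma}\E_\sigma w_\tau$ be the Snell
envelope of $w$. It is a supermartingale \cite[Chapter I]{PS}, and $w\le V\le C_2w$ by
Lemma \ref{super}.

1) {\it Stopping times.} Put
\[
\theta=\im F/u,\qquad \eta=\frac1{2\sqrt{C_1}},\qquad \eta'=\frac{\eta}{2C_2},
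\qquad\tau_0=0 .
\]
If $|\theta_{\tau_k}|\ge\eta$, let $\tau_{k+1}$ be the next time at which
$|\theta|=\eta'$. Otherwise let it be the next time at which $|\theta|=\eta$. In both
cases stop at $T$ if $T$ comes first. By continuity of paths, $\tau_k=T$ for large $k$
almost surely. We write the subscript $k$ in place of $\tau_k$, and $\chi_k$ for the
indicator of $\{\tau_k<T\}$.

In the first case $|\im F|\ge\eta'u$ on $[\tau_k,\tau_{k+1}]$. In the second,
$|\im F|\le\eta u\le|F|/2$ there, so $|\re F|\ge|F|/2\ge\eta u$. Thus Lemma
\ref{local} applies with $\omega=\pm1/\eta'$ or $\omega=\pm i/\eta$. Putting
$r_k=\re G_k$ and $b_k=\im G_k/u_k$, we get
\begin{equation}\label{step}
\E\,\chi_kw_{k+1}(r_{k+1}-r_k)^2\le C\,\E\,\chi_ku_{k+1}b_{k+1}^2 .
\end{equation}

2) {\it Packing estimates.} We claim that
\begin{equation}\label{pack}
\E_k\sum_{j\ge k}\chi_ju_j\le Cu_k,\qquad \E_k\sum_{j\ge k}\chi_jV_j\le CV_k .
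\end{equation}
Let $(U,H)$ be either $(u,\im F)$ or $(V,\im(-1/F))$, and let $e=H/U$. Then $U$ is a
supermartingale, $H$ is a martingale, and $|\theta|/C_2\le|e|\le|\theta|\le1$. If
$j\ge1$ and $\chi_{j+1}=1$, then one of $|\theta_j|,|\theta_{j+1}|$ equals $\eta$ and
the other equals $\eta'$. Hence $|e_{j+1}-e_j|\ge\eta/C_2-\eta'=\eta'$. Expanding the
square gives
\[
\E_j\,U_{j+1}(e_{j+1}-e_j)^2\le\E_j\,U_{j+1}e_{j+1}^2-U_je_j^2 .
\]
Summing over $j\ge k$, we find $\eta'^2\,\E_k\sum_{j\ge k+2}\chi_jU_j\le U_k$. The
terms $j=k$ and $j=k+1$ contribute at most $U_k$ each. This proves \eqref{pack}.

3) {\it Summation of the increments.} Put
$Z_k=\E_k\big(w_T+\sum_{j\ge k}\chi_jV_j\big)$. By \eqref{pack}, $Z_k\le C_3w_k$ with
some $C_3>1$. On $\{\chi_k=1\}$,
\[
\E_kZ_{k+1}=Z_k-V_k\le(1-C_3^{-1})Z_k,\qquad
r_{k+1}^2\le\frac{r_k^2}{1-C_3^{-1}}+C_3(r_{k+1}-r_k)^2 .
\]
On $\{\chi_k=0\}$ we have $Z_{k+1}=Z_k=w_T$ and $r_{k+1}=r_k=\re G_T$. Therefore
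\[
\E Z_{k+1}r_{k+1}^2\le\E Z_kr_k^2+C_3^2\,\E\,\chi_kw_{k+1}(r_{k+1}-r_k)^2 .
\]
By Fatou's lemma and \eqref{step},
\begin{equation}\label{sum}
\E\,w_T(\re G_T)^2\le C_3w(z)|G(z)|^2+C\sum_k\E\,\chi_ku_{k+1}b_{k+1}^2 .
\end{equation}

4) {\it Carleson embedding.} Let $\E'$ be the expectation with density $u_T/u(z)$.
Under it $b_k$ is a martingale, and \eqref{pack} gives
$\E'_k\sum_{j\ge k}\chi_j\le C$. Apply this at the first $k$ with $|b_k|>s$, and
integrate against $2s\,ds$. With Doob's inequality we obtain
\[
\E'\sum_k\chi_kb_k^2\le C\,\E'\sup_kb_k^2\le4C\,\E'b_T^2 .
\]
Since $\sum_k\chi_kb_{k+1}^2=b_T^2+\sum_{k\ge1}\chi_kb_k^2$, the sum in \eqref{sum} is
at most $C\,\E\,u_Tb_T^2$. Finally, $w\le C_1/u$ controls both $w(z)|G(z)|^2$ and
$w_T(\im G_T)^2$.
\end{proof}

\begin{corollary}\label{hm}
Let $u,F$ be as in \eqref{pair}, and let \eqref{maj} hold with a superharmonic $v$ on
an open set $\Omega\subset\C_+$. Let $D$ be a possibly unbounded domain with
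$\overline D\subset\Omega$, and let $\mathfrak h_z$ be its harmonic measure at $z$.
Then the Cauchy integrals \eqref{G} satisfy
\[
\int_{\partial D}w|G|^2d\mathfrak h_z\le C\|g\|^2_{L^2(\mu)}/\im z ,
\]
with $C$ independent of $D$, $z$ and $g$.
\end{corollary}

\begin{proof}
We may take $g$ real. By the Cauchy--Schwarz inequality,
$|G(z)|^2/u(z)\le\|g\|^2/y$ and $(\im G)^2/u\le\Po(g^2\mu)$. The last function is
harmonic and does not exceed $\|g\|^2/y$. Apply Proposition \ref{cauchy} in
$D\cap\{|\zeta|<R\}$ and let $R\to\infty$.
\end{proof}

\section{The Muckenhoupt condition and harmonic majorants}

\subsection{From intervals to Poisson integrals}

In this subsection $(u,F)$ is any pair of the form \eqref{pair} with $\mu\ne0$ and
$u\le C_0|F|$ on $\C_+$, where $C_0\ge1$. Constants depend only on $C_0$. Let $\nu$ be
a locally finite positive measure with the following properties:
\begin{description}
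\item[(N1)] $\mu(I)\nu(I)\le C_0|I|^2$ for all intervals $I$;
\item[(N2)] for each $f>0$, $\nu\le f^{-2}\mu$ on the set
$\{t:\liminf_{y\downarrow0}|F(t+iy)|\ge f\}$;
\item[(N3)] $\limsup_{I\ni t,\,|I|\to0}\nu(I)|F(z_I)|/|I|\le2C_0$ for $\nu$-a.e. $t$.
\end{description}

\begin{proposition}\label{poisson}
Under these assumptions, $u\cdot\Po\nu\le C$ on $\C_+$.
\end{proposition}

We first estimate the quantity
\[
S=\sup_I\,\nu(I)|F(z_I)|/|I| .
\]
This is done by absorption, using the small factor in front of $S$ in the next lemma.

\begin{lemma}\label{CZ}
Assume $S<\infty$. Let $Y\subset X$ be Borel sets, $m=\mu(X)$, and
\[
F_1(z)=\int_X\frac{\varkappa\,d\mu}{t-z},\qquad F_2=F-F_1 .
\]
Suppose that $f,\ell>0$, $m\le f\ell$, and $|F_2(z)|\ge f$ for all $z\in\C_+$ with
$\dist(z,Y)\le\ell$. Then for $0<c\le c_0$, where $c_0<1$ is an absolute constant,
\[
\nu(Y)\le CS_c\,m/f^2,\qquad S_c:=c^{-2}+cS,
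\]
with $C$ independent of $c$.
\end{lemma}

\begin{proof}
Put $\lambda=cf$, and let $Q$ run over the maximal dyadic intervals with
$\mu(Q\cap X)>\lambda|Q|$. Then $\sum|Q|\le m/\lambda$. The Calder\'on--Zygmund
decomposition writes the restriction of $\varkappa\mu$ to $X$ as $g\,dt+\sum b_Q$.
Here $\|g\|_2^2\le2\lambda m$, and $b_Q$ is carried by $Q$, has mean zero, and has
variation at most $4\lambda|Q|$. By (N1), $\nu(3Q)\le C|Q|/\lambda$. So the set
$W=\bigcup3Q$ satisfies
\[
\nu(W)\le Cm/\lambda^2=Cc^{-2}m/f^2 .
\]

Let $\Gamma(t)=\{z:|x-t|<y\}$. Suppose $z\in\Gamma(t)\cap\Gamma(t')$ and $t\notin W$.
For $s\in Q$ we have $3|z-s|\ge|t-s|\ge|Q|$ and $3|z-s|\ge|t'-s|$. Since $b_Q$ has mean
zero, it follows that
\begin{equation}\label{F1}
|F_1(z)|\le\Phi(t'):=\sup_{\zeta\in\Gamma(t')}\Big|\int\frac{g(s)\,ds}{s-\zeta}\Big|
+C\lambda\sum_Q\frac{|Q|^2}{(|t'-x_Q|+|Q|)^2}.
\end{equation}
The first term has $L^2$ norm at most $C\|g\|_2$ by the nontangential maximal theorem
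\cite{Gar}. The sum has $L^2$ norm at most $C(\sum|Q|)^{1/2}$. Indeed, its integral
against $\varphi\ge0$ is at most $C\sum\int_Q\varphi^*$, where $\varphi^*$ is the
Hardy--Littlewood maximal function. Thus $\|\Phi\|_2^2\le C\lambda m$. The set
$O=\{\Phi>f/2\}$ is open, and
\[
|O|\le Ccm/f\le\ell/2
\]
if $c_0$ is small enough.

For $t\in Y\setminus(W\cup O)$, \eqref{F1} gives $|F(t+iy)|\ge f/2$ when $y\le\ell$. By
(N2), these points have $\nu$-measure at most $4m/f^2$. Now let $I$ be a component of
$O$ containing a point $t\in Y\setminus W$, and let $t'\notin O$ be an endpoint of $I$.
Then $z_I\in\Gamma(t)\cap\Gamma(t')$ and $\dist(z_I,Y)\le\ell$. So $|F(z_I)|\ge f/2$,
and $\nu(I)\le2S|I|/f$. These components contribute at most $CcSm/f^2$.
\end{proof}

\begin{lemma}\label{Sbound}
We have $S\le C$.
\end{lemma}

\begin{proof}
1) {\it Reduction to $S<\infty$.} Let $X_n$ be the set of $t\in[-n,n]$ such that
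$\nu(I)|F(z_I)|\le n|I|$ for all $I\ni t$ with $|I|\le1$. By (N3), these closed sets
increase to a set of full $\nu$-measure. The restriction of $\nu$ to $X_n$ satisfies
(N1)--(N3). It has finite $S$, because $F(z_I)$ is bounded over the intervals of length
at least $1$ that meet $[-n,n]$. So we may assume $S<\infty$.

2) {\it One interval.} Fix $I$, and put $f=|F(z_I)|$. Let $K\ge8$ be a constant to be
chosen. If $\mu(KI)>f|I|/800$, then (N1) for $KI$ gives $\nu(I)\le C|I|/f$. In this
case put $I'=\emptyset$.

Otherwise split $F=F_1+F_2$ as in Lemma \ref{CZ}, with $X=KI$. Then
$|F_1(z_I)|\le f/800$. The numbers $a=F_2(x_I)$ and $b=F_2'(x_I)$ are real. We have
\[
|b|\le\int_{\R\setminus KI}\frac{d\mu}{(t-x_I)^2}\le\frac{2u(z_I)}{|I|},\qquad
|F_2''(z)|\le\frac{64\,u(z_I)}{K|I|^2}\quad\text{for }|z-x_I|\le2|I| .
\]
Since $u(z_I)\le C_0f$, we can fix $K=K(C_0)$ so that
\[
|F_2(z)-a-b(z-x_I)|\le f/400\quad\text{for }|z-x_I|\le2|I| .
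\]
Taking $z=z_I$, we get $|a|+|b||I|\ge f/2$.

If $|b||I|\le f/10$, put $I'=\emptyset$. If $|b||I|>f/10$, then $u(z_I)\ge f/20$. In
this case let $I'\subset I$ be an interval of length $|I|/2$ containing every point of
$I$ at distance less than $|I|/4$ from $x_I-a/b$. In both cases
$|a+b(z-x_I)|\ge f/80$ within distance $|I|/8$ of $I\setminus I'$, so $|F_2|\ge f/100$
there. Lemma \ref{CZ} yields
\begin{equation}\label{ring}
\nu(I\setminus I')\le CS_c\,\mu(KI)/f^2 .
\end{equation}
In particular, in all cases,
\begin{equation}\label{term}
\nu(I)\le CS_c|I|/|F(z_I)|\quad\text{whenever }I'=\emptyset .
\end{equation}

3) {\it A chain of intervals.} Let $I_0'\neq\emptyset$, and put $I_{j+1}=I_j'$ as long
as this set is nonempty. Write
\[
z_j=z_{I_j},\qquad \beta_j=\frac{u(z_j)}{|I_j|}=\int\frac{d\mu}{|t-z_j|^2},\qquad
a_j=\frac{\mu(KI_j)}{|I_j|^2}.
\]
We have $|t-z_j|\le3|t-z_0|$ for all real $t$. Also $|t-z_j|\le K|I_i|$ for $t\in KI_i$
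and $i\le j$. Since the lengths $|I_i|$ halve at each step, these inequalities give
\[
\beta_0+a_0+\dots+a_j\le C\beta_j .
\]
Now use \eqref{ring} and $|F(z_j)|\ge\beta_j|I_j|/C_0$:
\[
\sum_j\nu(I_j\setminus I_{j+1})\le CS_c\sum_j\frac{a_j}{(\beta_0+a_0+\dots+a_j)^2}
\le\frac{CS_c}{\beta_0}.
\]
If the chain ends at $I_n$, then $\nu(I_n)\le CS_c/\beta_n\le CS_c/\beta_0$ by
\eqref{term}. If it is infinite, then either $\nu(I_j)\to0$, or the $I_j$ shrink to an
atom of $\nu$. In the latter case (N3) gives $\nu(I_j)\le C/\beta_0$ for large $j$.
Thus
\[
\nu(I_0)\le CS_c|I_0|/u(z_0)\le20\,CS_c|I_0|/|F(z_0)| .
\]
Together with \eqref{term} this gives $S\le C(c^{-2}+cS)$. Choose $c\le c_0$ with
$Cc\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poisson}]
After a translation it suffices to consider a point $iy_0$. The function
$p(y)=y\,u(iy)=\int y^2(t^2+y^2)^{-1}d\mu$ is nondecreasing. Put
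\[
y_j=2^jy_0,\qquad Y_0=\{|t|<y_0/2\},\qquad Y_j=\{y_j/4\le|t|<y_j/2\}\quad(j\ge1),
\]
and $d_j=\nu(Y_j)/y_j^2$. We must prove $\sum d_j\le C/p(y_0)$. By Lemma \ref{Sbound},
\begin{equation}\label{dj}
d_j\le\frac{C}{y_j|F(iy_j)|}\le\frac C{p(y_j)} .
\end{equation}
Let $\gamma>0$ be small and $n\ge5$ be large; both will depend only on $C_0$. Group the
indices $j$ by the integer part of $\log_{1+\gamma}(p(y_j)/p(y_0))$. It is then enough
to prove
\[
\sum_{j_1\le j\le j_2}d_j\le C/p\qquad\text{whenever}\quad
p:=p(y_{j_1}),\quad p(y_{j_2})\le(1+\gamma)p .
\]
By \eqref{dj} we may assume $j_2-j_1\ge2n$ and consider only $j_1+n\le j\le j_2-n$.

Put $r=y_{j_1}$ and $R=y_{j_2}$. From
\[
p(R)-p(r)=\int\frac{t^2(R^2-r^2)\,d\mu}{(t^2+R^2)(t^2+r^2)}\le\gamma p
\]
and the definition of $p$ we obtain
\[
\mu\{r\le|t|\le R\}\le8\gamma p,\qquad
R^2\int_{|t|>R}\frac{d\mu}{t^2}\le8\gamma p,\qquad \mu\{|t|<r\}\le2p .
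\]
Define the real numbers $e=\int_{|t|<r}\varkappa\,d\mu$ and
$\alpha=\int_{|t|>R}t^{-1}\varkappa\,d\mu$. Split $F=F_1+F_2$ with
$X=X_j:=\{y_j/8\le|t|\le y_j\}$. The three bounds above give
\[
|F(iy_j)-\alpha-ie/y_j|\le\delta p/y_j,\qquad
|F_2(z)-\alpha+e/z|\le\delta p/y_j\quad\text{if }\dist(z,Y_j)\le y_j/16,
\]
for any $\delta\ge C(\gamma+2^{-n})$. Fix $\delta=1/(12C_0)$, and choose $\gamma$ and
$n$ so that this holds and $8\gamma\le\delta/16$. Since $y_j|F(iy_j)|\ge12\delta p$, we
have $|\alpha|y_j+|e|\ge11\delta p$.

If $|\alpha|y_j\ge|e|/2$, then $|\alpha|y_j\ge3\delta p$ and
$|F(iy_j)|\ge|\alpha|/2$. By \eqref{dj}, $d_j\le C/(|\alpha|y_j)$. The sum of these
geometrically decreasing bounds is at most $C/p$.

If $|\alpha|y_j<|e|/2$, then $|e|\ge7\delta p$. Hence $|F_2|\ge\delta p/y_j$ within
distance $y_j/16$ of $Y_j$. Lemma \ref{CZ} applies with $f=\delta p/y_j$,
$\ell=y_j/16$ and $c=c_0$, and gives $d_j\le C\mu(X_j)/p^2$. The sets $X_j$ lie in
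$\{r\le|t|\le R\}$ and cover each point at most four times. So these terms also sum to
at most $C/p$.
\end{proof}

It remains to compare $\Po\nu$ with $w$ inside the half-plane.

\begin{lemma}\label{lower}
Let $v=\Po\nu$ be finite, $\nu\ge\pi^{-1}w(t)\,dt$, and $|\im(1/F)|\le v$ on $\C_+$.
Then $w\le Cv$ on $\C_+$.
\end{lemma}

\begin{proof}
Put $\theta=\im F/u$ and $\eta=1/(8C_0)$. Where $|\theta|\ge\eta$ we have
$w=|\im(1/F)|/|\theta|\le v/\eta$. Let $|\theta(z)|<\eta$, start $B_t$ at $z$, and let
$\sigma$ be its exit time from $\{\zeta\in\C_+:|\theta(\zeta)|<\eta\}$. Let $\sigma_n$
be the minimum of $\sigma$ and the exit time from the $n$th domain of a compact
exhaustion of $\C_+$.

Up to time $\sigma_n$ we have $|\im F|\le|F|/8$. So $\re F$ keeps its sign and
$2C_0|\re F|\ge u$. Lemma \ref{local} with $G=F$ and $\omega=\pm2iC_0$ gives
\[
\E\,w_{\sigma_n}|F_{\sigma_n}-\re F(z)|^2\le16C_0^2\eta^2u(z)=u(z)/4 .
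\]
Since $\E\,w_{\sigma_n}|F_{\sigma_n}|^2=u(z)$, the triangle inequality in $L^2$ yields
$\E\,w_{\sigma_n}\ge w(z)/4$.

Along the path $w^2\le2C_0^2\re F^{-2}$, so the variables $w_{\sigma_n}$ are bounded in
$L^2$. Almost surely $\eta\lim w_{\sigma_n}\le\lim v_{\sigma_n}$: if $B_\sigma\in\C_+$,
this is because $|\theta_\sigma|=\eta$, and if $B_\sigma\in\R$, it is because
$v(t)\ge w(t)$ a.e. By Fatou's lemma,
$v(z)\ge\E\lim v_{\sigma_n}\ge\eta\,w(z)/4$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

$(i)\Rightarrow(iv)$ is Proposition \ref{nec}.

\smallskip
$(iv)\Rightarrow(i)$. Let $v$ be superharmonic and satisfy \eqref{maj}. Then $F$ has no
zeros, so $\sigma(A)\subset\R$. Apply Corollary \ref{hm} with $D=\{\im\zeta>\ep\}$ and
$z=iy$. Multiplying by $y$ and letting $y\to\infty$, we get
$\int(w|G|^2)(x+i\ep)\,dx\le C\|g\|^2$. Now use Theorem \ref{NM}.

\smallskip
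$(iv)\Rightarrow(ii),(iii)$. Inequality \eqref{avg} on the half-plane $\{y>\ep\}$ bounds
the product in \eqref{Muck} by $C(uv)(z_I+i\ep)$. This proves (ii), and \eqref{LRG} is
immediate. Since $\mu(\R)=\infty$, we have $v(iy)\le C/u(iy)=o(y)$. So $v=\Po\nu_1$ for
a positive measure $\nu_1$. From $|\im(1/F)|\le w\le v$ it follows that $\xi$ exists
and $\nu\le\nu_1$. By \eqref{avg}, $\mu(I)\nu(I)\le C|I|^2(uv)(z_I)\le C|I|^2$.

\smallskip
$(iii)\Rightarrow(iv)$. We check (N2) and (N3). At Lebesgue-a.e.\ $t$,
\[
\nu(I)|F(z_I)|/|I|\to\pi^{-1}u(t)/|F(t)|\le C_0 ,
\]
and the absolutely continuous parts satisfy $d\nu_{ac}=|F|^{-2}d\mu_{ac}$. Let $\nu'$
be the restriction of $\nu$ to a large interval. By the relative Fatou theorem, at
$|\xi_s|$-a.e.\ point $t$ of that interval $\Po\nu'\to\infty$ and
$|\im(1/F)|/\Po\nu'\to1$ nontangentially. Hence $F(t+iy)\to0$. Moreover, \eqref{avg}
gives $\nu(I)/|I|\le2/|F(z_I)|$ for small $I\ni t$. So (N2) and (N3) hold.

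Proposition \ref{poisson} gives $\Po\nu\le C/u$. Since $|\xi|\le\nu$, Lemma \ref{lower}
gives $w\le C\Po\nu$.

\smallskip
$(ii)\Rightarrow(iv)$. Shrinking $I$ to a point, we obtain \eqref{LRG}. For $\ep>0$ the
pair $u(\cdot+i\ep)$, $F(\cdot+i\ep)$ has the form \eqref{pair}, with the measure
$\pi^{-1}u(t+i\ep)\,dt$. The measure $\nu_\ep=\pi^{-1}w(t+i\ep)\,dt$ satisfies
(N1)--(N3) uniformly in $\ep$. By Proposition \ref{poisson},
$v_\ep:=\Po\nu_\ep\le C/u(\cdot+i\ep)$.

Let $H$ be the difference between $\im(1/F(\cdot+i\ep))$ and the Poisson integral of
its boundary values. That Poisson integral is at most $v_\ep$ in modulus, so
$|H|\le C/u(\cdot+i\ep)$. Thus $H=O(1+|z|^2)$ in $\C_+$, and $H=o(|z|)$ on nonreal rays
because $\mu(\R)=\infty$. Also $H$ vanishes continuously on $\R$. By reflection and
Liouville's theorem $H=y(a+bx)$, and then $H=0$.

Hence Lemma \ref{lower} applies, and
$w(\cdot+i\ep)\le Cv_\ep\le C'/u(\cdot+i\ep)$ uniformly in $\ep$. A locally uniform
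limit of $Cv_\ep$ along a sequence $\ep\to0$ satisfies \eqref{maj}. \qed

\section{The operator $\Aess$ and finite-zone potentials}

\begin{theorem}\label{ess}
Let $\sigma_{disc}(A)$ be finite. Then the following statements are equivalent.
\begin{description}
\item[(i)] $\Aess$ is similar to a selfadjoint operator.
\item[(ii)] Every point of $\sigma_{ess}(A)\cup\{\infty\}$ has a neighborhood $U$ such
that \eqref{maj} holds on $U\cap\C_+$ with some superharmonic $v$.
\end{description}
\end{theorem}

\begin{proof}
Proposition \ref{nec} gives $(i)\Rightarrow(ii)$. Assume (ii). We claim that every
point in question has a neighborhood $U'$ for which
\begin{equation}\label{loc}
\int_{x+i\ep\in U'}(w|G|^2)(x+i\ep)\,dx\le C\|g\|^2,\qquad\ep>0 .
\end{equation}

For a finite point $t_0$, let $U\supset\{|\zeta-t_0|\le3r\}$ and $\ep\le r$. Apply
Corollary \ref{hm} to the half-disc $\{\im\zeta>\ep,\ |\zeta-t_0-i\ep|<2r\}$ with
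$z=t_0+i(\ep+r)$. On the segment $|x-t_0|\le r$ of the diameter, harmonic measure is at
least a fixed multiple of $dx/r$. So we can take $U'=\{|\zeta-t_0|<r\}$.

At infinity, let $U\supset\{|\zeta|\ge R\}$. For $\ep>R$ use the half-plane
$\{\im\zeta>\ep\}$ as in Subsection \ref{proofmain}. For $\ep\le R$ use
$D=\{\im\zeta>\ep,\ |\zeta-i\ep|>2R\}$. By the Joukowski map, $y\,d\mathfrak h_{iy}$
tends to $\pi^{-1}(1-4R^2/x^2)\,dx$ on the flat part of $\partial D$ as $y\to\infty$.
So we can take $U'=\{|\zeta|>4R\}$.

Finitely many sets $U'$ cover $\sigma_{ess}(A)\cup\{\infty\}$. On them, \eqref{res} and
\eqref{loc} give the estimate \eqref{NMest}. The rest of $\overline{\C_+}$ is a compact
subset of $\rho(\Aess)$, on which the estimate is trivial. Apply Theorem \ref{NM}.
\end{proof}

When $\sigma_{disc}(A)\neq\emptyset$, we prove the criterion for $\Aess$ only in this
majorant form. It recovers the main theorem of \cite{KM} quickly.

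\begin{corollary}[{\cite[Theorem 7.2, $(i)\Leftrightarrow(ii)$]{KM}}]
If $q$ is finite-zone, then $\Aess$ is similar to a selfadjoint operator if and only if
\eqref{KMcond} holds.
\end{corollary}

\begin{proof}
We use the following facts from \cite[Section 7.1]{KM}. The set $\sigma_{disc}(A)$ is
finite. Each $\Sigma_\pm$ consists of a density on finitely many bands and finitely many
atoms outside those bands. Near a point $t_0$ of a band, the density is of order
$|t-t_0|^\beta$ with $\beta\in\{0,\pm\frac12\}$. The functions $M_\pm$ are meromorphic
in $\sqrt{z-t_0}$.

Necessity follows from Theorem \ref{ess}, since $u(t)=0$ a.e.\ outside
$\sigma_{ess}(A)$. Conversely, assume \eqref{KMcond}. Let $t_0\in\sigma_{ess}(A)$ and
$\zeta=z-t_0$. Then $|F|\asymp|\zeta|^\alpha$ near $t_0$, where $2\alpha$ is an
integer, and \eqref{KMcond} forces $\alpha\le\frac12$.

If $t_0$ is not an atom of $\mu$, then $|\alpha|\le\frac12$. The bound
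$u\le C|\zeta|^\alpha$ passes from $\R$ to $\C_+$ by the Poisson formula. So
$v=C\re(-i\zeta)^{-\alpha}$ satisfies \eqref{maj} near $t_0$.

If $t_0$ is an atom, it is an atom of only one of $\Sigma_\pm$, so $\alpha=-1$. Then
$u\le C/|\zeta|$ and $w\le C(y+|\zeta|^{3/2})$. Take $v=C(Ky-\re(-i\zeta)^{3/2})$ with
$K$ large.

Near infinity $u\le C|z|^{-1/2}\asymp|F|$, and $v=C\re(-iz)^{1/2}$ will do.
\end{proof}

\section{Examples}

Square roots below are principal branches. Both examples come from the following
construction.

\begin{lemma}\label{real}
Let $\Theta$ be an even, bounded, zero-free holomorphic function on
$\overline\C\setminus[-1,1]$, with $\Theta(\infty)=1$ and
$\Theta(\bar z)=\overline{\Theta(z)}$. Let $\lambda\ge0$ be a compactly supported
H\"older continuous function with $\lambda(t)\ge2|\Theta(t+i0)|$ a.e.\ on $[-1,1]$. For
$z\in\C_+$ put
\[
\Lambda(z)=\frac1\pi\int\frac{\lambda(t)\,dt}{t-z},\qquad
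N_+=i\sqrt{z-1}\,\Theta+\Lambda,\qquad N_-=\sqrt{z+1}\,\Theta+\Lambda .
\]
Then $M_\pm=-1/N_\pm$ are the Weyl functions of an operator \eqref{A} with
$\sigma(A)=\sigma_{ess}(A)=\R$. Moreover,
\begin{equation}\label{Nd}
F=\frac{N_+-N_-}{N_+N_-},\qquad |N_+-N_-|\asymp(1+|z|)^{1/2}|\Theta| .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Theta$ is positive on $\R\setminus[-1,1]$. Hence $\im N_\pm\ge0$ a.e.\ on
$\R$, and $\im N_\pm\ge|\Theta|/2$ a.e.\ on $[-1,1]$. Since
$N_\pm=O((1+|z|)^{1/2})$, the functions $N_\pm$ and $M_\pm$ are $R$-functions.

Near infinity $\Theta=1+O(z^{-2})$, and $M_+$ is a power series in $z^{-1/2}$. It is
real on the negative axis, and
\[
M_+(z)=i/\sqrt{z-1}+cz^{-2}+O(z^{-5/2}),\qquad c\in\R .
\]
So the measure $\Sigma_+$ of $M_+$ has support bounded below and positive density near
$+\infty$. Its difference $\varrho$ with $\pi^{-1}(t-1)^{-1/2}dt$, $t>1$, satisfies
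$\int(1+|t|)\,d|\varrho|<\infty$ and $\varrho(\R)=0$. Therefore
$\Psi(x)=\int\cos(x\sqrt{t-1})\,d\varrho(t)$ is even and of class $C^2$, and
$\Psi(0)=0$.

Under these conditions the Gelfand--Levitan theorem \cite[Chapter 2]{Lev} states that
$\Sigma_+$ is a spectral measure of $-y''+qy$ on $\R_+$ with the boundary condition
$y'(0)=-\Psi(0)y(0)=0$. The potential $q(x)=1+2\frac d{dx}K(x,x)$ is continuous; here
$K$ solves the Gelfand--Levitan equation with kernel
$\frac12(\Psi(x+s)+\Psi(x-s))$. This kernel is $O(x^2)$ for $0\le s\le x$, so $q(0)=1$.
The minimal operator is bounded below, so the equation is in the limit point case
\cite{Har}. The same argument applied to $-M_-(-z)$ defines $q$ on $\R_-$, again with
$q(0)=1$.

The angle between $i\sqrt{z-1}$ and $-\sqrt{z+1}$ is at most $\pi/2$, which gives
\eqref{Nd}. So $F$ has no zeros in $\C_+$. Finally, $u(t)>0$ a.e., so
$\sigma_{ess}(A)=\R$.
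\end{proof}

\begin{example}\label{ex1}
{\it There is an operator \eqref{A} with $\sigma(A)=\sigma_{ess}(A)=\R$ and
$\|\Rs_A(z)\|\le C/|\im z|$ that is not similar to a selfadjoint operator.}

Let $\mathcal C$ be the middle-thirds Cantor set built on $[-\frac12,\frac12]$, and let
$d(z)=\min\{\dist(z,\mathcal C),1\}$. We first show that, on $\C_+$,
\begin{equation}\label{dist}
\Po(d^{1/2}dt)\le Cd^{1/2},\qquad \pi^{-1}\Po(\log d\;dt)=\log d+O(1).
\end{equation}
Both claims are clear for $y\ge1$. Let $y<1$ and $r=d(z)\ge y$. The first claim follows
from $d(t)^{1/2}\le r^{1/2}+|t-z|^{1/2}$, and it implies the upper bound in the second
by Jensen's inequality.

For the lower bound, note that for every interval $I$ and $0<s<1$,
\[
|\{t\in I:\dist(t,\mathcal C)<s|I|\}|\le Cs^{1/3}|I| .
\]
Hence $\int_{|t-x|<2^jr}\log^+(r/d(t))\,dt\le C2^jr$ for $j\ge0$. Where $|t-z|<r/2$ we
have $d(t)\ge r/2$. Elsewhere the Poisson kernel is at most $Cr/(r^2+(t-x)^2)$. Summing
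over $j$ proves \eqref{dist}.

Let $H$ solve the Dirichlet problem in $\overline\C\setminus[-1,1]$ with data
$\frac12\log d+c$, where $c$ is chosen so that $H(\infty)=0$. Let $\Theta$ be
holomorphic with $|\Theta|=e^H$ and $\Theta(\infty)=1$. By symmetry, $\Theta$ satisfies
the assumptions of Lemma \ref{real}. In $\C_+$ the function $H$ is the Poisson integral
of its boundary values, as one sees by truncating the data from below. These values
differ from $\frac12\log d$ by a bounded function. So \eqref{dist} gives
$|\Theta|\asymp d^{1/2}$.

Take $\lambda=K_1d^{1/2}\lambda_1+K_2\lambda_2$. Here $\lambda_1,\lambda_2\ge0$ are
Lipschitz with compact supports, $\lambda_1=1$ on $[-1,1]$, and $\lambda_2\ne0$ is
supported in $[2,3]$. Choose $K_1$ so that Lemma \ref{real} applies. Then choose $K_2$
so that $\re N_\pm\ge1$ on $[-\frac12,\frac12]$.

By \eqref{dist}, $\im\Lambda\le C|\Theta|$. So $\im N_\pm\le C|N_+-N_-|$ by
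\eqref{Nd}, and
\[
\frac{u^2}{|F|^2}\le1+\frac{4\im M_+\im M_-}{|F|^2}
=1+\frac{4\im N_+\im N_-}{|N_+-N_-|^2}\le C .
\]
Thus \eqref{LRG} holds. The resolvent bound follows from \eqref{norms} and complex
conjugation. On the other hand, a.e.\ on $[-\frac12,\frac12]$,
\[
w=\frac{|N_-|^2\im N_++|N_+|^2\im N_-}{|N_+-N_-|^2}\ge\frac1{C\,d^{1/2}} .
\]
The integral of $d^{-1/2}$ over this interval is at least
$\sum_n2^{n-1}3^{-n/2}=\infty$. By Fatou's lemma \eqref{Muck} fails, and Theorem
\ref{main} shows that $A$ is not similar to a selfadjoint operator.
\end{example}

\begin{example}\label{ex2}
{\it There is an operator \eqref{A} without eigenvalues, with absolutely continuous
$\Sigma_\pm$, that satisfies the two-weight estimates of
{\rm\cite[Conjectures 5.1, 5.2]{KM}} but is not similar to a selfadjoint operator.}

For absolutely continuous $\Sigma_\pm$, those estimates say that $h\mapsto h$ and the
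Hilbert transform are bounded from $L^2(dt/\im M_\pm)$ to $L^2(w\,dt)$. In Lemma
\ref{real} take
\[
\Theta(z)=\exp\big(1-\sqrt{1-z^{-2}}\,\big),\qquad
\lambda(t)=7\sqrt{\max\{1-(t/100)^2,\,0\}} .
\]
Then $1\le|\Theta|\le e$ on $\R\setminus\{0\}$ and $|\Lambda|\le7$. The functions
$N_\pm$ are continuous on $\overline{\C_+}\setminus\{0\}$. They do not vanish there,
since $\im N_\pm(t)>0$ for $0<|t|<100$, and $|N_\pm(t)|\ge\sqrt{99}-7$ for
$|t|\ge100$. Also $\im N_\pm\ge1$ a.e.\ on $(-1,1)$, so $\im N_\pm$ is bounded away from
zero near $0$ in $\C_+$. Hence $|N_\pm|\asymp(1+|z|)^{1/2}$.

It follows that $M_\pm$ are bounded, so $\Sigma_\pm$ are absolutely continuous. By
\eqref{Nd},
\[
\im M_\pm(t)\le C(1+|t|)^{-1/2},\qquad w(t)\le C(1+|t|)^{1/2}.
\]
Since $(1+|t|)^{1/2}$ is an $(A_2)$ weight, the two-weight estimates follow from the
Hunt--Muckenhoupt--Wheeden theorem \cite[Chapter VI]{Gar}. The density of $\mu$ is
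locally bounded away from zero. So $\int(t-t_0)^{-2}d\mu=\infty$ for every real $t_0$,
and $A$ has no eigenvalues by \cite[Theorem 4.2(1)]{KM}.

However, as $y\to0$ we have $\Theta(iy)\to0$ and hence $F(iy)\to0$, while $u(iy)$ stays
bounded away from zero. So \eqref{LRG} fails, and $A$ is not similar to a selfadjoint
operator.
\end{example}

\end{document}
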